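# Wave function of the vortex lattice in a rapidly rotating trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ground state of a harmonically trapped condensate in the lowest Landau level is close in norm to the analytical vortex-lattice solution of Matveenko, Kovrizhin, Ouvry and Shlyapnikov. The relative error is bounded by a negative power of the number of vortices, and no periodicity or symmetry is assumed. The estimate concerns the complex wave function, so it includes phase coherence across the whole cloud. The phase is fixed by the elastic equilibrium of the lattice, once the force exerted by the edge of the cloud is shown to vanish at leading order.

## I. Introduction

A condensate rotating at nearly the trap frequency occupies the lowest Landau level (LLL) [1]. Variational and numerical studies found a triangular vortex lattice under a Thomas–Fermi profile [2], and projected theta functions were used as trial states in Ref. [3]. Matveenko et al. [4] proposed a closed formula for the wave function and argued that it becomes exact for many vortices. Their argument drops terms in the projected Gross–Pitaevskii equation and presupposes the lattice.

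Much has since been proved about true ground states. Nguyen and Rougerie [5] obtained the Thomas–Fermi profile in a regime of fast rotation. The Fourier certificate of Ref. [6] allowed Di Fratta and Slastikov [7] and Cheng [8] to show that the triangular lattice has the least Abrikosov parameter among all LLL states. For the full Gross–Pitaevskii model, Ref. [9] proves that the bulk is a single crystal, with the outward distortion of Sheehy and Radzihovsky [10], and that the *density* converges strongly, without a rate.

These results do not determine the wave function. In the units used below, a cloud of radius $R$ has energy of order $R^6$, and Ref. [9] works to accuracy $o(R^4)$. A phase factor varying by order one across the cloud spoils the overlap with the formula of Ref. [4], yet costs an elastic energy of order only $R^2$. Indeed, Theorem 1.6 of Ref. [9] shows that near-minimizers admit arbitrary divergence-free displacements of the corresponding size. The edge, whose structure is unknown, could exert a force just large enough to produce such a displacement.

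In this paper we show that it does not, and we obtain convergence of the wave function with a power-law rate. A sequel to Ref. [9] treats the elastic deformation of the ground-state lattice [11]. We have not had access to its full text and use nothing from it, but it may overlap with the qualitative content of Secs. V and VI. What we claim as new is the quantitative estimate (4).

## II. Gross–Pitaevskii equation in the lowest Landau level. Main result

We choose the area per vortex as the unit of area and identify $x\in\mathbb R^2$ with $z\in\mathbb C$. LLL functions are entire functions times $e^{-\pi|z|^2/2}$. The projector $\Pi$ has a kernel of modulus $e^{-\pi|x-y|^2/2}$. Let $J$ be the quarter turn and $h\wedge x=Jh\cdot x$. The magnetic translations $T_hv(x)=e^{i\pi h\wedge x}v(x-h)$ obey

$$T_hT_k=e^{i\pi h\wedge k}T_{h+k},\qquad \Pi(e^{2\pi ih\wedge x}v)=e^{-\pi|h|^2/2}T_hv .\tag{1}$$

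A *ground state* minimizes $\int(\frac12|\psi|^4+|x|^2|\psi|^2)$ in the LLL at fixed $\|\psi\|_2^2=M$. Writing $R^2$ for its chemical potential, we have

$$\Pi\big[(|\psi|^2-V)\psi\big]=0,\qquad V=R^2-|x|^2 .\tag{2}$$

This is the equation of Ref. [4], with coupling constant $\pi^2M$ and $\mu^*=\pi R^2-1$.

Let $\Lambda$ be the triangular lattice of unit cell area, and let $b=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}\approx1.1596$. Let $\mathcal M$ be the compact four-dimensional manifold of triangular theta functions of mean density one, with all positions, orientations and phases. With $\hat n$ the angular momentum, the solution of Ref. [4] is

$$\psi_\Theta=b^{-1/2}\big(R^2-(\hat n+1)/\pi\big)_+^{1/2}\,\Theta,\qquad\Theta\in\mathcal M,\tag{3}$$

where we do not require a vortex at the trap center.

**Theorem.** *There are absolute constants $\gamma>0$ and $C$ such that, for all large $M$, every ground state satisfies*

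$$\|\psi-\psi_\Theta\|_2+\|\psi-(V_+/b)^{1/2}\,\Theta\|_2\le CR^{-\gamma}\|\psi\|_2\tag{4}$$

*for some $\Theta\in\mathcal M$.*

We write $A\preceq B$ for $A\le CB(\log R)^C$, and put $\langle x\rangle=1+|x|$. The depth is $d=R-|x|$, with positive and negative parts $d_\pm$, and $\bar d=1+d_+$.

The proof uses the following computer-assisted result [6]. For each $\alpha>0$ there is a real radial Schwartz function $j_\alpha\le g_\alpha:=e^{-\pi\alpha|k|^2}$ with

$$\hat j_\alpha\ge0,\qquad 1-j_\alpha(0)+\hat j_\alpha(0)=\sum_\Lambda g_\alpha .$$

Put $s(k)=\frac{\sqrt3}{2}|k|^2$. Let $\mathcal N$ be the set of positive integers congruent modulo 36 to some $m^2+mn+n^2$. Then $F=g_1-j_1+\hat j_1$ satisfies

$$c\le e^{0.34\pi s}F/\operatorname{dist}(s,\mathcal N)^2\le C .\tag{5}$$

The lower bound is Proposition 4.3 of Ref. [8]. The upper bound follows from the double zeros and curvature estimates of Ref. [6] collected in Sec. 4.1 of Ref. [8].

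Interpolating the upper bound with the Schwartz bounds, each $s$-derivative of $F$ is $O(e^{-(0.34\pi-\theta)s})$ for every $\theta>0$. Let $K$ be the square root of $F$ that has $K(0)=\sqrt b$ and changes sign at each node. By the lower bound, $K$ is smooth, its zeros are simple, and all its $s$-derivatives are $O(e^{-s/2})$.

## III. Energy of a modulated lattice

### A. Local energy density

Call $Q[v](x)=q(T_{-x}v)$ a *local functional* if $q$ is a phase-invariant polynomial in $v,\bar v$ with rapidly decreasing kernels. Changing a bounded $v$ by at most $\beta\langle y-x\rangle^n$ changes $Q[v](x)$ by at most $C_n\beta$.

Fix a radial $\chi_0$ whose smooth Fourier transform equals one near zero and is supported in $s<1/2$. Put $Q^{\rm av}=\chi_0*Q$. Then $Q-Q^{\rm av}$ is the Laplacian of a local functional, and on $\mathcal M$ the function $Q^{\rm av}$ equals the cell average $\langle Q\rangle$. If $Q$ is a rotation-covariant tensor of rank at most four, sixfold symmetry makes $\langle Q\rangle$ rotation invariant. It is then the same for all elements of $\mathcal M$.

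Restriction to a unit disc embeds $\mathcal M$ in $L^2$. Two elements that are close on $B_1(x)$ therefore differ by a proportionally small phase and rigid motion about $x$, and

$$|m-m'|(y)\le C\langle y-x\rangle^2\|m-m'\|_{L^2(B_1(x))} .\tag{6}$$

For a bounded LLL function, $A(h)=\langle v,T_hv\rangle$ is a tempered distribution. For Schwartz $k$, the smoothed Wigner function

$$w_k(x)=\int k(h)e^{-2\pi ih\wedge x}A(h)\,dh$$

is a local functional, and $k=e^{-\pi|h|^2/2}$ gives $|v|^2$. For $m\in\mathcal M$, $A$ consists of atoms $c_\lambda$ at the lattice vectors, where $T_\lambda m=c_\lambda m$.

The operator $\int T_h\otimes T_{-h}\,dh$ exchanges two LLL particles. Inserting it into $\langle v\otimes v,(T_p\otimes T_{p'})v\otimes v\rangle$ shows that $B(q,k)=A(q/2+k)A(q/2-k)$ is self-dual:

$$B(q,k)=\int e^{2\pi ik\wedge k'}B(q,k')\,dk' .\tag{7}$$

For bounded $v$ this follows by approximating with $\Pi(1_{B_n}v)$. The case $q=0$ is the identity used in Ref. [8].

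Now $|v|^4$ and $w_K^2$ are the pairings of $e^{-2\pi iq\wedge x}B$ with $e^{-\pi|q|^2/4}g_1(k)$ and $K(q/2+k)K(q/2-k)$, respectively. By (7), $g_1$ may be replaced by $F$. The two symbols then agree at $q=0$ and are even in $q$, so they differ by $q_iq_j$ times Schwartz functions. Comparing $b|v|^2$ with $\sqrt b\,w_K$ in the same way gives

$$\varepsilon_0:=\tfrac12|v|^4-b|v|^2=\tfrac12e-\tfrac b2+\partial_i\partial_jQ_{ij},\qquad e=(w_K-\sqrt b)^2,\tag{8}$$

with covariant local functionals $Q_{ij}$.

We measure the distance from a perfect lattice by

$$\delta(x)=\inf_{m\in\mathcal M}\sup_y\langle y-x\rangle^{-20}|v(y)-m(y)| .$$

Clearly $e\le C\delta^2$ and $\delta(y)\le C\delta(x)\langle y-x\rangle^{20}$. The Appendix proves the converse estimate

$$\int\Omega\,\delta^2\le C\int\Omega\,e\tag{9}$$

for every integrable weight with $\Omega(x)\le C\langle x-y\rangle^5\Omega(y)$. The constant depends only on this condition and on a bound for $\|v\|_\infty$.

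### B. Separation of the profile

Pair (2) with $\Pi(\omega\psi)$, where $\omega(y)=e^{-\theta|y-x|}$. The difference $\Pi(\omega\psi)-\omega\psi$ is at most $C\theta\omega$ times a Gaussian average of $|\psi|$. Hence

$$\int\omega(|\psi|^4-V|\psi|^2)\le C\theta\int\omega\big(|\psi|^4+(|V|+R)|\psi|^2\big).$$

For small fixed $\theta$ this yields $\int\omega|\psi|^4\le C\int_{d>-1}\omega R^2\bar d^{\,2}$. The mean value inequality then gives

$$|\psi|^2\le CR\,\bar d\,e^{-cd_-}.\tag{10}$$

In the spirit of Ref. [12], we divide out the profile. Fix a large constant $L$. Let $f>0$ be a smooth radial function with $bf^2=V$ for $V\ge2RL$, with $bf^2=RL$ for $V\le0$, and with $|\nabla^jf|\le C_jf(L+d_+)^{-j}$. Put $S=\Pi f\Pi$.

The kernel of $\Pi f^{-1}S-\Pi$ is bounded by $CL^{-1}e^{-|x-y|}$. A Neumann series and (10) give $\psi=Sv$ with $|v|\le Ce^{-cd_-}$. We call LLL functions obeying such a bound *admissible*.

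Let $E_R[\psi]=\int(\frac12|\psi|^4-V|\psi|^2)$. Take a radial cutoff $\zeta$ that vanishes for $V\le2RL$ and equals one for $V\ge3RL$. Taylor expansion of $f$ under the projector gives

$$|Sv|^2=f^2|v|^2+(2\pi)^{-1}f\nabla f\cdot\nabla|v|^2+\dots$$

On the support of $\zeta$ the energy density is therefore $f^4\varepsilon_0+(8\pi)^{-1}\nabla f^4\cdot\nabla\varepsilon_0$, plus terms with at least two derivatives of $f$.

Insert (8), integrate by parts, and replace the functionals in the second-order terms by their averages. For every admissible $v$ we obtain the exact identity

$$E_R[Sv]=E_*+\int\mathcal X(x;T_{-x}v)\,dx,\qquad
\mathcal X=\tfrac12\zeta f^4e+\sum_ac_a(x)\big(Q_a^{\rm av}-\langle Q_a\rangle\big)+\mathcal R.\tag{11}$$

Here $E_*$ is independent of $v$, and the $Q_a$ are covariant tensors of rank at most two. The coefficients $c_a$ contain two derivatives of $f$ or $\zeta$, so $|c_a|\le CR^2$, and they are supported in $B_R$. The remainder $\mathcal R$ collects the higher-order terms and $1-\zeta$ times the original energy density. Its kernels have size $CR^2/\bar d$ in $B_R$, and outside it equals $\frac12|Sv|^4+|V||Sv|^2$.

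All coefficients are built from radial functions, and each radial derivative gains a factor $1/\bar d$. Define

$$Z=R^2\big(\bar d^{\,2}\delta^2+1/\bar d\big)\langle d_-\rangle^{-10}.$$

Let $(r,\vartheta)$ be the polar coordinates of the first argument of $\mathcal X$. For $\big||x'|-|x|\big|\le2$ we have

$$|\partial_r^j\partial_\vartheta^l\mathcal X(x';T_{-x}v)|\le C\bar d^{-j}Z(x),\qquad j\le2,\ l\le1 .\tag{12}$$

The same expansion gives $\|Sv\|_2^2=\int N$, with a local density $N$ satisfying

$$|N-f^21_{d>0}|\le CR\big(\bar d\,\delta+1/\bar d\big)\langle d_-\rangle^{-10}.\tag{13}$$

In (12) and (13), $\delta(x)$ may be replaced by any $\beta$ such that $|v-m|(y)\le\beta\langle y-x\rangle^n$ for some $m\in\mathcal M$ and a fixed $n$.

### C. Bound on the excess energy

Apply (9) with $\Omega=R^2\bar d^{\,2}\langle d_-\rangle^{-3}$, and absorb the terms linear in $\delta$ by Young's inequality. Then (11) gives

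$$E_R[Sv]\ge E_*+c\int Z-CR^3\log R .$$

This applies to the unconstrained minimizer of $E_R$, which also solves (2). Conversely, the trial function $v_0=\Pi(1_{B_R}\Theta)$ has $\delta\le C\bar d^{-20}$. Thus $|\inf E_R-E_*|\preceq R^3$, and $Sv_0$ attains this accuracy. Its mass is $\pi R^4/2b+O(R^2\log R)$.

To treat fixed mass, suppose $E_R[\psi']\le\inf E_R+\eta$ with $\eta\le R^5$. Put $H=\int|\psi'|^4$ and $U=\int V|\psi'|^2$. Then $H\le CR^6$, and

$$E_R[\sqrt{1+t}\,\psi']=E_R[\psi']+t(H-U)+\tfrac12t^2H,\qquad|H-U|\le CR^3\sqrt\eta .\tag{14}$$

The inequality follows by minimizing over $t$.

Define $R_0$ by $M=\pi R_0^4/2b$. Rescaling the trial state for $R_0$ to mass $M$ shows that $E_{R_0}[\psi]-\inf E_{R_0}\preceq R_0^3$. By (2), $H-U=(R^2-R_0^2)M$ for $\psi$ and $E_{R_0}$. So (14) gives $|R^2-R_0^2|\preceq R_0^{1/2}$.

The trial state for $R$ can therefore be brought to mass $M$ with $|t|\preceq R^{-3/2}$. We conclude that every ground state satisfies

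$$E_R[\psi]-\inf E_R\preceq R^3,\qquad\int Z\preceq R^3 .\tag{15}$$

From now on $v=S^{-1}\psi$.

## IV. The phase field

For $\Theta\in\mathcal M$ and a real function $\phi$, define

$$\Theta[\phi](y)=e^{i\phi(y)}(T_{-y}\Theta)(-u(y)),\qquad\nabla\phi=2\pi Ju .\tag{16}$$

For $\phi=\alpha+2\pi h\wedge y$ this is exactly $e^{i\alpha}T_h\Theta$. For bounded gradients,

$$|\Theta[\phi]-\Theta[\phi']|\le C(|\phi-\phi'|+|\nabla\phi-\nabla\phi'|).$$

For a lattice vector $\lambda$ of $\Theta$, Eq. (1) gives $T_\lambda\Theta[\phi]=c_\lambda\Theta[\phi(\cdot-\lambda)]$.

Set

$$D=R^{0.51},\qquad D_0=R^{0.27},\qquad\epsilon=\sqrt R/D=R^{-0.01}.$$

Call an angle $\vartheta$ *regular* if the integral of $Z$ over $|\arg x-\vartheta|<D/R$ is at most $R^{2.01}D$. By (15), the other angles have measure $\preceq R^{-0.01}$. The *column* at $\vartheta$ is the part of this sector with $D_0<d<5D$.

Let $\mathcal U$ be the disc $d>D$ together with at most two well-separated columns at regular angles. Then $\int_{\mathcal U}\delta^2\preceq\epsilon^2$, and so $\delta\preceq\epsilon$ pointwise on $\mathcal U$.

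We claim that there are $\Theta\in\mathcal M$, independent of the columns, and functions $\phi$ and $\beta\ge\delta+R^{-10}$ on $\mathcal U$ such that

$$|v-\Theta[\ell_x]|(y)\le C\beta(x)\langle y-x\rangle^{20},\qquad|\nabla^2\phi|\le C\beta,\tag{17}$$

$$\|\nabla\phi\|_\infty+\|\beta\|_{L^2(\mathcal U)}\preceq\epsilon,\qquad\int_{d>D}f^4\beta^2\preceq R^3 .\tag{18}$$

Here $\ell_x$ is the affine function tangent to $\phi$ at $x$. Moreover, $\beta(y)\le C\beta(x)\langle y-x\rangle^{21}$ along segments in $\mathcal U$.

To prove this, take an optimal $m_x\in\mathcal M$ at each point of a unit grid, and a rigid motion $Y_x$ carrying its zeros onto $\Lambda$. By (6), the motions at adjacent points can be chosen $C\delta$-close. The choice is unique and closes around each grid square, so it is consistent on the simply connected set $\mathcal U$. A partition of unity gives a map $Y$ with

$$\operatorname{dist}(\nabla Y,SO(2))+|\nabla^2Y|\le C\delta .$$

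The rigidity theorem of Friesecke, James and Müller [13] states that, on a Lipschitz domain, some rotation $O$ satisfies $\|\nabla Y-O\|_2\le C\|\operatorname{dist}(\nabla Y,SO(2))\|_2$. The constant is scale invariant and uniform over uniformly bi-Lipschitz images of a domain.

Apply it to the columns and to the discs $d>t$ with $D\le t\le R/2$. Each such disc contains $B_{R/2}$, and each column overlaps the disc $d>D$ in a fixed fraction of its own area. The rotation belonging to $B_{R/2}$ therefore serves for all of them. Put $\beta=\delta+|\nabla Y-O|+R^{-10}$. Then $\int_{d>t}\beta^2\preceq R/t^2$, and a dyadic sum gives the integral bounds in (18).

Write $Y(x)=O(x-\tilde u(x))+y_0$, with $\tilde u$ of mean zero on $B_{R/2}$. Both the $L^2$ and $L^\infty$ norms of $\nabla\tilde u$ are $\preceq\epsilon$. Poincaré's inequality over $O(\log R)$ scales gives $\|\tilde u\|_\infty\preceq\epsilon$.

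Let $\Theta$ vanish where $Ox+y_0\in\Lambda$. Then $m_x$ differs from a phase times $T_{\tilde u(x)}\Theta$ by a rigid motion about $x$ of size $C\beta$. Thus the first bound in (17) holds with an affine function of gradient $2\pi J\tilde u(x)$. At adjacent grid points these affine functions agree locally to within $C\beta$, modulo $2\pi$. Lift them consistently and join them by a partition of unity. The result is $\phi$, and the claim follows.

## V. Force exerted by the edge

Let $\mathfrak f(x)$ be the gradient of $\mathcal X(\,\cdot\,;T_{-x}v)$ in its first argument, evaluated at $x$. This is the force density on the lattice at fixed profile, and $|\mathfrak f|\le CZ/\bar d$. So (15) allows a total force of order $R^3$. We prove that, for some $c>0$,

$$\Big|\int a\cdot\mathfrak f\Big|\le CR^{3-c}\qquad\text{whenever }|a|\le1,\ |\nabla a|\le1/R .\tag{19}$$

The idea is to translate a piece of the edge by a nearly tangential lattice vector. This leaves the bulk crystal unchanged but moves the edge pattern slightly in the radial direction. Comparison with lattice translates is familiar from the theory of plane-like minimizers [14].

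Let $\tau=R^{-c_1}$ with $c_1>0$ small, and let $\kappa=\tau^4$. Define

$$\Sigma_\vartheta=\{|x|>R/2,\ \vartheta<\arg x<\vartheta+\kappa\},\qquad G(\vartheta)=\int_{\Sigma_\vartheta}\partial_r\mathcal X .$$

Let $n$ be the unit vector at angle $\vartheta$. Minkowski's theorem gives a nonzero lattice vector $\lambda$ of $\Theta$ with $|\lambda|\le2/\tau$ such that $\sigma=\lambda\cdot n$ obeys $|\sigma|\le\tau$. Also $|\sigma|\ge\tau^{3/2}$, except on a set of angles of measure at most

$$C\sum_{0<|\lambda|\le2/\tau}\tau^{3/2}/|\lambda|\le C\tau^{1/2}.$$

Call $\vartheta$ *good* if it avoids this set and both $\vartheta$ and $\vartheta+\kappa$ are regular.

**The competitor.** For good $\vartheta$, let $\mathcal U$ include these two columns. Put $W=R^{0.18}$ and $W_1=R^{0.4}$, and take a cutoff $\eta=\eta_1(\arg x)\eta_2(d)$ as follows.

- The factor $\eta_1$ equals one between the columns. It drops to zero over an angle $W/R$ in the middle half of each.
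- The factor $\eta_2$ equals one for $d<t$ and zero for $d>t+W_1$, where $2D\le t\le3D$.

Let $\mathcal C$ be the $3W$-neighborhood of the transition region $0<\eta<1$. By averaging over the positions of the transitions, we can arrange that $\int_{\mathcal C\cap\mathcal U}\beta^2\preceq\epsilon^2W_1/D$.

Put $\Phi=\phi+\eta\,(\phi(\cdot-\lambda)-\phi)$, and let $v'=\Pi\tilde v$, where

$$\tilde v=\begin{cases}v,&\eta=0,\\ c_\lambda^{-1}T_\lambda v,&\eta=1,\\ \Theta[\Phi],&0<\eta<1,\ d>2D_0,\\ 0,&\text{otherwise.}\end{cases}$$

Since $|x-\lambda|=|x|+O(1)$ on the support of $\eta$, the function $v'$ is admissible.

**Cost of the joints.** Let $x\in\mathcal C$ with $d>3D_0$. On $B_W(x)$, Eq. (17) gives $|\tilde v-\Theta[\Phi]|\le C\tau^{-C}\beta$, and

$$|\nabla^2\Phi|\preceq\tau^{-C}(\beta+\epsilon|\nabla^2\eta|).$$

Replace $\Phi$ by its tangent at $x$. We obtain $|v'-m|(y)\le\beta'(x)\langle y-x\rangle^n$ for some $m\in\mathcal M$, with

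$$\beta'\preceq\tau^{-C}(\beta+\epsilon W_*^{-2}).$$

Here $W_*=W$ near the two lateral transitions and $W_*=W_1$ elsewhere. For $|y-x|>W$ the bound is automatic once $n$ is large.

For $d<3D_0$ we use only admissibility. By (12), the integral over $\mathcal C$ of $|\mathcal X|$, for either $v$ or $v'$, is

$$\preceq\tau^{-C}\Big(\frac{R^3W_1}{D}+\frac{R^4}{W_1^3}+\frac{R^3D}{W^3}+R^2D_0^3W\Big)\preceq\tau^{-C}R^{2.99}.\tag{20}$$

**Energy of the translated piece.** At distance more than $2W$ from the transition region, the energy density of $v'$ is that of $v$ or of $T_\lambda v$, up to a total error smaller than any power of $R$. In the latter region, change variables so that the integrand becomes $\mathcal X(x+\lambda;T_{-x}v)$. The domain changes only within $\mathcal C$.

Under $x\to x+\lambda$, the radius changes by $\sigma+O(|\lambda|\kappa)$ and the angle by $O(|\lambda|/R)$. Thus (12) gives

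$$E_R[Sv']-E_R[\psi]=\sigma G(\vartheta)+O\Big((\sigma^2+|\lambda|\kappa)\int_{\Sigma_\vartheta}Z\Big)+O(\tau^{-C}R^{2.995}).\tag{21}$$

Completing the domain to $\Sigma_\vartheta$ has cost only $C\int Z/D+CR^{2.01}D$.

By (13) and the Cauchy–Schwarz inequality on $d<4D$, the mass has changed by $\preceq\tau^{-C}(RD)^{1/2}R^{3/2}$. By (14), restoring it costs $\preceq\tau^{-C}R^{2.76}$.

Now use the minimality of $\psi$, with both $\lambda$ and $-\lambda$. For good $\vartheta$ we find

$$|G(\vartheta)|\le C\tau\int_{\Sigma_\vartheta}Z+C\tau^{-C}R^{2.995}.$$

The remaining angles have measure at most $C\tau^{1/2}$. For them, split the integral at depth $t=\tau^{-1/6}$, which gives

$$|G|\le C\kappa R^3t^2+Ct^{-1}\int_{\Sigma_\vartheta}Z .$$

For small $c_1$, these two bounds imply $\kappa^{-1}\int|G|\,d\vartheta\preceq\tau^{1/6}R^3$.

Finally, consider $\int a\cdot\mathfrak f$. The disc $B_{R/2}$ and the tangential component of $\mathfrak f$ each contribute at most $C\int Z/R$. So does the replacement of the radial component of $a$ by its value $a_r(\vartheta)$ on $|x|=R$. What remains is

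$$\kappa^{-1}\int a_r(\vartheta)G(\vartheta)\,d\vartheta+O\Big(\kappa\int Z\Big).$$

This proves (19).

## VI. Elastic equilibrium and convergence of the wave function

### A. Balance of stresses

Extend $\phi$ from $d>D$ to $B_R$ by the scale-invariant Sobolev extension. Then $\|\nabla^2\phi\|_2+R^{-1}\|\nabla\phi\|_2\preceq\epsilon$. Let $\chi(x)=\tilde\chi(x/R)$ be real with $\|\tilde\chi\|_{C^3(\mathbb R^2)}\le1$. We show that

$$\Big|\int_{B_R}V^2\operatorname{Re}(\partial^2\chi\,\bar\partial^2\phi)\Big|\le CR^{2-c},\tag{22}$$

where $\partial=\partial_z$. This is a quantitative form of the static Tkachenko elasticity equation in the LLL [15].

By (2), the energy is stationary under $\dot v=i\Pi(\chi v)$. Define a divergence-free field $a$ by $\nabla\chi=2\pi Ja$. In the integrand $X(x)$ of (11), expand $\chi$ about $x$.

- The constant term has no effect.
- By (1), the linear term translates $v$ by $a(x)$ and contributes $a\cdot\mathfrak f-a\cdot\nabla X$. By (19), its integral is $O(R^{2-c})$.
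- The cubic remainder contributes $\preceq R^{-3}\int_{B_R}(f^4\delta+R^2)\preceq R^{3/2}$.

The quadratic term acts on the three parts of $\mathcal X$. The part $\mathcal R$ contributes $\preceq R$.

The middle part gives $\sum_a\int c_a\,\partial_k\partial_l\chi\,Q_{a,kl}$, with covariant tensors of rank at most four. Replace $Q_{a,kl}$ by $Q_{a,kl}^{\rm av}$, integrating by parts once, and then by $\langle Q_{a,kl}\rangle$. The cost is $C\int_{B_R}(1/\bar d+\delta)\preceq R$.

The result is a rotation-invariant linear functional of $\chi$. It is odd under $\chi(z)\to\chi(\bar z)$, because the symmetry $v(z)\to\overline{v(\bar z)}$ reverses the sign of $\dot v$. It therefore vanishes, since it depends only on the angular average of $\chi$.

There remains $I=\int\zeta f^4(w_K-\sqrt b)\,\dot w_K$. The layer $d<4D$ contributes $\preceq RD^{3/2}$ both to $I$ and to (22), by the Cauchy–Schwarz inequality. We may thus replace $\zeta f^4$ by a weight $g$ that vanishes for $d<3D$, equals $f^4$ for $d>4D$, and satisfies $|\nabla g|\le Cf^4/\bar d$. Every error in the following calculation is bounded by

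$$CR^{-2}\int_{d>2D}f^4(\beta^2+\beta/\bar d)\preceq R^{3/2}.$$

Write $K=K_1e^{-s/4}$, so that $K_1$ is Schwartz. Then $w_K=k_1*\varrho$, where $\varrho=w_{e^{-s/4}}$ and $k_1$ is the kernel of the multiplier $K_1$. Let $P$ be the periodic function $\varrho$ for the state $\Theta$. For a matrix $N$, put

$$p_N(x)=\int k_1(y)\,\nabla P(x-y)\cdot Ny\,dy .$$

Because $K_1$ vanishes at nonzero lattice vectors, $k_1*P=\sqrt b$ and $k_1*p_N=0$. The Fourier coefficient of $p_N$ at a reciprocal vector $\xi$ is a fixed phase times $|\xi|K'(|\xi|)\,\hat\xi\cdot N\hat\xi$, where $\hat\xi=\xi/|\xi|$ and $K'$ is the radial derivative.

A quadratic generator transports the Wigner function exactly along its linear flow. Put $u_*=\chi_0*(u1_{d>D})$, so that $|u_*-u|+|\nabla u_*|\le C\beta$ for $d>2D$. Then (17) gives

$$\dot w_K=p_{\nabla a(x)}(x-u_*)+O(R^{-2}\beta),\qquad\varrho=P(x-u_*)+O(\beta).$$

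Hence $I$ may be replaced by $\int\Psi\;k_1*(\varrho-1)$, where $\Psi=g\,p_{\nabla a}(x-u_*)$. Freezing coefficients and using $k_1*p_N=0$ yields

$$|k_1*\Psi|\le CR^{-2}f^4(\beta+1/\bar d).$$

By moving the convolution onto $\Psi$, we may therefore replace $\varrho$ by $P(x-u_*)$. For this function,

$$k_1*(\varrho-1)(x)=\int k_1(y)\,\nabla P\big(x-y-u_*(x)\big)\cdot\big(u_*(x)-u_*(x-y)\big)\,dy+O(\beta^2).$$

Expand the product of the two periodic factors in a Fourier series in $x-u_*(x)$. The difference $u_*(x)-u_*(x-y)$ has spectrum in $s<1/2$. For $\xi\ne0$, its product with $e^{2\pi i\xi\cdot x}$ is thus the divergence of a field bounded by $C\beta\langle y\rangle^n$. Integration by parts puts these terms into the error.

In the term $\xi=0$, one more integration by parts replaces the difference by $\nabla u(x)y$. So $I$ equals $\int g\,\langle p_{\nabla a}p_{\nabla u}\rangle$, up to the stated errors. By sixfold symmetry,

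$$\langle p_{\nabla a}p_{\nabla u}\rangle=\sum_{\xi\ne0}|\xi|^2K'(|\xi|)^2(\hat\xi\cdot\nabla a\,\hat\xi)(\hat\xi\cdot\nabla u\,\hat\xi)=C_0\operatorname{Re}(\partial^2\chi\,\bar\partial^2\phi).$$

Here $C_0>0$, since the zeros of $K$ are simple. This proves (22).

### B. Rigidity of the phase

On the unit disc put $\tilde\phi(z)=\phi(Rz)$ and

$$\mathcal L=\bar\partial^2(1-|z|^2)^2\partial^2+\partial^2(1-|z|^2)^2\bar\partial^2 .$$

The weight vanishes to second order on the boundary. So for real $\tilde\chi\in C^3\cap H^4$, Eq. (22) reads

$$\Big|\int_{B_1}\tilde\phi\,\mathcal L\tilde\chi\Big|\le CR^{-c}\|\tilde\chi\|_{C^3}.\tag{23}$$

The operator $\mathcal L$ is symmetric. Up to terms of lower degree, it multiplies $z^p\bar z^q$ by

$$p(p-1)(q+1)(q+2)+q(q-1)(p+1)(p+2).$$

It is therefore diagonal in the orthogonal polynomials of the disc. Its kernel is spanned by $1,z,\bar z,|z|^2$, and all other eigenvalues are at least one. By the Jackson and Markov inequalities, its inverse on the orthogonal complement of the kernel is bounded from $C^k$ to $C^4$ for some fixed $k$.

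Let $\tilde\phi_0$ be the $L^2$ projection of $\tilde\phi$ onto the kernel. Let $h$ be a real function with $|h|\le1$, supported in a disc of radius $\theta/8$ centered in $B_{1-\theta}$. Solve the Dirichlet problem $\mathcal L\chi_1=h$ in the concentric disc of radius $\theta/2$, and cut $\chi_1$ off outside radius $\theta/4$. Interior elliptic estimates give

$$\mathcal L\chi_1=h+r,\qquad\|\chi_1\|_{W^{4,4}}+\|r\|_{C^k}\le C\theta^{-C}.$$

Invert $\mathcal L$ on the part of $r$ orthogonal to the kernel, and use (23) together with $W^{4,4}\subset C^3$. This gives $|\int(\tilde\phi-\tilde\phi_0)h|\le C\theta^{-C}R^{-c}$. Covering $B_{1-\theta}$ by such discs, we obtain

$$\|\tilde\phi-\tilde\phi_0\|_{L^1(B_{1-\theta})}\le C\theta^{-C}R^{-c}.$$

In the original variables, $\phi_0=\alpha+2\pi h_0\wedge x+\pi t|x|^2$. The bound on $\|\nabla\phi\|_2$ gives $|h_0|+|t|R\preceq\epsilon$. For $m\in\mathcal M$ and $|k|\le1$ we have

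$$m(x-k)=e^{i\pi k\wedge x}\big(m(x)+O(|k|)\big).$$

Apply this to a rotation through the angle $\arcsin t$ and to a translation by $h_0$. It shows that $|e^{i\phi_0}\Theta-\Theta'|\preceq\epsilon$ on $B_R$ for some $\Theta'\in\mathcal M$.

By (17) and (18), also $|v-e^{i\phi}\Theta|\preceq\epsilon$ for $d>D$. Choose $\theta$ to be a small negative power of $R$. Since $v$ is admissible, we conclude that

$$\|v-1_{B_R}\Theta'\|_2\le CR^{1-\gamma}\tag{24}$$

for some $\gamma\in(0,1/4)$.

### C. Comparison with the analytical solution

We have $\|\psi\|_2\ge cR^2$ and $\|Sv-fv\|_2\preceq R$. Also $f\le CR$ and $|f-(V_+/b)^{1/2}|\le C\sqrt R$. So (24) bounds the second term in (4).

For the first term, let $S_0$ be the operator in (3), and let $\Theta_R=\Pi(1_{B_R}\Theta')$. Both $S$ and $S_0$ are diagonal in $\hat n$. In the $n$th orbital, $|x|^2$ has mean $(n+1)/\pi$ and variance $(n+1)/\pi^2$. The Hölder continuity of the square root for $n\le CR^2$, and Chebyshev's inequality for larger $n$, give $\|S-S_0\|\le C\sqrt R$.

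The orbitals in the range of $S_0$ are exponentially small in $L^1(|x|>R+\sqrt R)$. Hence $\|S_0(\Theta'-\Theta_R)\|_2\le CR^{7/4}$. Altogether,

$$\|\psi-\psi_{\Theta'}\|_2\le\|S\|\,\|v-\Theta_R\|_2+\|S-S_0\|\,\|\Theta_R\|_2+CR^{7/4}\le CR^{2-\gamma}.$$

This completes the proof of the theorem. ∎

## VII. Conclusion

The analytical solution of Ref. [4] is asymptotically exact as a wave function. Up to the position, orientation and phase of the lattice, its normalized overlap with every ground state is at least $1-CR^{-2\gamma}$. The main step is that minimality suppresses the force of the edge on the lattice by a power of $R$.

The exponent $\gamma$ produced by the proof is small, and we have not optimized it. The theorem concerns the LLL model in a circular trap. It does not determine the offset of the lattice from the trap center or the fine structure of the edge layer, and it does not cover the narrow channel.

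## Appendix

Here we prove (9). Rigidity statements of a related kind appear in Refs. [8, 9].

**Fields with $e\equiv0$ belong to $\mathcal M$.** If $v$ is bounded and $e\equiv0$, then $KA$ is $\sqrt b$ times the unit mass at the origin. The function $(e^{2\pi is}-1)/K$ is smooth, so $e^{2\pi is}A=A$. Therefore $e^{2\pi i\sqrt3\,q\cdot k}B=B$.

By (7), $B$ is then invariant under $k\to k\pm\sqrt3Jq$. So if $p$ and $p'$ lie in the support of $A$, the points $p\pm\sqrt3J(p+p')$ do too. Since $s$ is an integer on the support,

$$3s(p+p')\pm3\,p\wedge p'\in\mathbb Z .$$

In particular $6s(p\pm p')\in\mathbb Z$, so the support is uniformly discrete. As all the $w_k$ are bounded, $A$ is a sum of atoms $c_p$, with $c_0=1$. By (1), $\bar vT_pv$ has an absolutely convergent Fourier series with mean $c_p$. Hence $|c_p|\le1$.

For two points on the shell $s=1$ at angle $\theta$, the numbers $m,n=6\cos\theta\pm2\sqrt3\sin\theta$ are integers with $m^2-mn+n^2=36$. This equation has six solutions, which correspond to $\theta\in\frac\pi3\mathbb Z$. The shell therefore carries at most six atoms, at vertices of a regular hexagon.

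Let $\nu$ have mass $|c_p|^2$ at each $p$. It is the isolated component $q=0$ of $B$, so it is self-dual. Consequently,

$$\int g_\alpha\,d\nu\ge1-j_\alpha(0)+\int\hat j_\alpha\,d\nu\ge\sum_\Lambda g_\alpha .$$

Letting $\alpha\to\infty$ shows that the first shell has mass at least six. So $|c_p|=1$ at all six vertices. The nonnegative almost periodic function $|T_pv-c_pv|^2$ then has mean zero and vanishes. Thus $v\in\mathcal M$.

**The linearized problem.** Let $v'$ be a polynomially bounded LLL function along which the derivative of $w_K$ at $m\in\mathcal M$ vanishes. Put $\Gamma(h)=\langle m,T_hv'\rangle$ and $\tilde\Gamma(h)=\overline{\Gamma(-h)}$. Then $K(\Gamma+\tilde\Gamma)=0$, and for lattice vectors $\lambda$,

$$\Gamma(\lambda+q)=c_\lambda e^{-i\pi\lambda\wedge q}\Gamma(q),\qquad\tilde\Gamma(\lambda+q)=c_\lambda e^{i\pi\lambda\wedge q}\tilde\Gamma(q).$$

On $s(q)<1$ we get $\tilde\Gamma=-\Gamma$ and

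$$K(\lambda+q)\sin(\pi\lambda\wedge q)\,\Gamma(q)=0 .$$

Take $q\ne0$ in the hexagonal unit cell, where $s(q)\le1/3$. Some shortest $\lambda$ has $\lambda\wedge q\notin\mathbb Z$. Also $s(q+\lambda)+s(q-\lambda)=2+2s(q)\notin\mathbb Z$, so one of $K(q\pm\lambda)$ is nonzero. Thus near the cell $\Gamma$ is supported at the origin, where it is the Fourier transform of $i$ times a real polynomial.

Subtracting the equations for $\pm\lambda$ near the origin gives $(\lambda\wedge q)(\lambda\cdot q)\Gamma=0$ for all shortest $\lambda$. The polynomial therefore has vanishing traceless Hessian, and is a combination of $1,x_1,x_2,|x|^2$.

The distribution $\Gamma$ determines $\bar mv'$ and hence $v'$. The solution space thus has dimension at most four, and it coincides with the tangent space of $\mathcal M$.

**Compactness.** Let $\delta_0(x)=\inf_m\|v-m\|_{L^2(B_2(x))}$. In each square of a grid of side $1/2$, choose a point where $\delta_0^2$ is at most its mean over the square. Chaining (6) along these points gives one $m\in\mathcal M$ with

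$$|v-m|(y)\le C\langle y-x\rangle^{5/2}\|\delta_0\|_{L^2(B_{|y-x|+2}(x))}\quad\text{for all }y.$$

Therefore

$$\delta^2\le C\langle\cdot\rangle^{-35}*\delta_0^2 .\tag{25}$$

Next, for every $\theta>0$ there is $C_\theta$ such that

$$\delta_0^2\le C_\theta\langle\cdot\rangle^{-35}*e+\theta\,\delta^2 .\tag{26}$$

Suppose instead that uniformly bounded fields $v_n$ violate this at $x=0$ with constants $n$. Any locally uniform limit has $e\equiv0$ and so lies in $\mathcal M$. Hence $\delta_0(0)\to0$.

Let $m_n$ be optimal for $\delta_0(0)$. By (6) and the assumed violation, $v_n'=(v_n-m_n)/\delta_0(0)$ is bounded by $C\theta^{-1/2}\langle y\rangle^{20}$. A subsequence converges to a solution of the linearized problem. The limit has norm one in $L^2(B_2)$ and is orthogonal there to the tangent space of $\mathcal M$, which is a contradiction.

Integrating (25) and (26) against $\Omega$, and choosing $\theta$ small, proves (9).
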